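\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\D}{\mathcal D}
\newcommand{\Dd}{\mathcal D^{\dagger}}
\newcommand{\Lc}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Or}{\mathcal O}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{Dipole radiation from extreme mass-ratio inspirals\\ around rotating accelerating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The black hole of the spinning C metric is accelerated by a cosmic string. In an extreme mass-ratio inspiral (EMRI) the secondary shakes the hole, and the hole shakes the string. We show that the resulting transverse waves, which are missing from the existing treatment, are the dominant effect of first order in the acceleration $A$. The Teukolsky--Starobinsky identity fixes the boundary condition at the string and forces the spin-$(-2)$ angular equation to have an extra, dipolar eigenfunction. We find this eigenfunction in closed form and map its radial equation onto the Nambu--Goto equation. For circular orbits we obtain its far-zone and horizon fluxes to first order in $AM$, exactly in the spin and the orbital radius. The flux begins with $AM(m_s/M)^2v^2$, four post-Newtonian orders before the quadrupole flux, and we expand it and the associated phase through relative order $v^5$. All other first-order corrections come from the conical deficit and are smaller by a factor of order $v^8\ln v$. For $M=10^6M_\odot$, $m_s/M=10^{-5}$, $a/M=0.7$ and $AM=3\times10^{-7}$, a post-Newtonian estimate gives a one-year dephasing of about $80$ rad, where about $1$ rad was found before, and the inspiral is faster than in Kerr instead of slower. The one-radian threshold falls to $AM\approx4\times10^{-9}$.
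\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

An extreme mass-ratio inspiral (EMRI) spends of order $10^5$ cycles in the band of a space-based detector such as LISA \cite{LISA,Babak}. A small change in the rate of energy loss therefore grows into a measurable change of phase. New channels of radiation are especially visible when their multipole order is low, because they then compete with a quadrupole flux that is suppressed by a high power of the orbital velocity.

The spinning C metric \cite{GP} describes a rotating black hole that is accelerated by a cosmic string, and its Teukolsky equation separates \cite{Bini}. Du, Zhou, Xiong, Zi and Li \cite{Du} recently used it to build the first model of an EMRI with an accelerating primary. Working to first order in the acceleration $A$, they evolved circular orbits with the $l=2$ fluxes. They found a slightly slower inspiral and a nonmonotonic dephasing that reaches about $1$ rad in one year for $AM=3\times10^{-7}$. Their mode sum starts at $l=2$, and their angular functions are chosen to vanish on the axis. The same background without acceleration has been used to study ringdown \cite{Cheung}, and radiation from particles in conical space goes back to Ref.~\cite{Aliev}.

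A string, however, has degrees of freedom of its own. Exact traveling waves on a gravitating string were found by Garfinkle \cite{Garfinkle}. Frolov, Hendy and Larsen showed that perturbations of a test string entering a black hole can obey an $s$-wave scalar equation \cite{FHL}. Xing \emph{et al.} analyzed the recoil of the hole, horizon friction and superradiance for a captured loop \cite{Xing}. In a heat-kernel calculation, Fursaev and Miele observed that a conical deficit gives the sphere extra normalizable tensor modes of dipole type \cite{FM}. Strings have also been considered as a link between two bodies \cite{Sheta} and as a cause of spin-down in a binary \cite{Swamy}. To our knowledge, the energy that an orbiting companion sends into the string has not been calculated.

In this work we calculate it. Its origin is simple. A secondary of mass $m_s$ and speed $v$ makes the primary, of mass $M$, move with speed $qv$, where $q=m_s/M$. A string of tension $\mu$ whose end moves transversely at this speed carries away the power $\mu q^2v^2$. In the C metric $\mu\simeq AM$, so that
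\begin{equation}\label{eq:ratio}
\frac{F_{\rm string}}{F_{\rm quadrupole}}\simeq\frac{5}{32}\,\frac{AM}{v^{8}} .
\end{equation}
We derive the fully relativistic version of this estimate from the Teukolsky equation, where the string wave appears as an $l=1$ mode. Our main result, Eq.~\eqref{eq:main}, gives the flux of this mode for any subextremal spin and any circular orbit. We also show that the first-order effect found in Ref.~\cite{Du} is due to the conical deficit, and that the dipole mode exceeds it by nearly two orders of magnitude for the same parameters.

Section~\ref{sec:2} fixes the boundary condition at the string and constructs the dipole mode. Section~\ref{sec:3} treats its radial equation and its amplitudes. Section~\ref{sec:4} gives the fluxes, the orbital evolution and the dephasing, and Sec.~\ref{sec:5} discusses the scope of the results. The appendices contain the longer algebra and independent checks. We set $G=c=1$ and $\chi=a/M$, with $|\chi|<1$; retrograde orbits correspond to $a<0$. The calculation is analytic, and the few numbers quoted are hand evaluations of the formulas.

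\section{Teukolsky formalism}\label{sec:2}

In this section we reduce the first-order problem to a Kerr geometry with a conical deficit, determine how the perturbation behaves at the string, and find the additional angular mode.

\subsection{Teukolsky equation}\label{sec:2.1}

The spinning C metric is \cite{GP}
\begin{equation}\label{eq:metric}
\dd s^2=\frac1{H^2}\Big[-\frac Q\Sigma(\dd t-a\sin^2\!\theta\,\dd\varphi)^2+\frac\Sigma Q\dd r^2+\frac\Sigma P\dd\theta^2+\frac{P\sin^2\!\theta}{\Sigma}\big((r^2+a^2)\dd\varphi-a\,\dd t\big)^2\Big],
\end{equation}
where $H=1-Ar\cos\theta$, $\Sigma=r^2+a^2\cos^2\theta$, $Q=(1-A^2r^2)\Delta$, $\Delta=r^2-2Mr+a^2$, and $P(\theta)=1-2AM\cos\theta+a^2A^2\cos^2\theta$. If $\varphi$ has period $2\pi b$, the two half-axes carry strings of tension
\begin{equation}
\mu_N=\tfrac14\,[1-bP(0)],\qquad \mu_S=\tfrac14\,[1-bP(\pi)] .
\end{equation}
We take both to be small and non-negative, and define
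\begin{equation}
\mu=\mu_N+\mu_S,\qquad \varepsilon=\frac1b-1=2\mu+\Or(\mu^2).
\end{equation}
The choice of Ref.~\cite{Du} is $b=1/P(\pi)$, for which $\mu_S=0$ and
\begin{equation}
\mu=AM+\Or(A^2).
\end{equation}
As in that work, we expand to first order and extract the radiation at radii $M\ll r\ll1/A$. The acceleration displaces the orbit from the equator by an angle of order $Ar^2/M$ \cite{Du}, so the expansion requires $\mu\ll(M/r)^2$.

At fixed $b$, the metric is invariant under $(A,\theta)\to(-A,\pi-\theta)$. The energy and the total flux of a circular orbit of given angular velocity $\Omega=\dd\varphi/\dd t$ are therefore even in $A$ at fixed $b$. When they are expanded in $A$ and $1-b$, only $1-b$ can occur linearly. We may thus set $A=0$ and keep $b$. This leaves a Kerr black hole with two strings of tension $\mu/2$ \cite{AFV}. For the dipole mode we confirm this reduction directly in Sec.~\ref{sec:2.3}.

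The circular orbits are then those of Kerr. With $V=\sqrt{M/r}$,
\begin{equation}\label{eq:orbit}
\begin{gathered}
N=\frac1{1+\chi V^3},\qquad \gamma=\frac1{\sqrt{1-3V^2+2\chi V^3}},\qquad d_1=1-2V^2+\chi V^3,\\
M\Omega=NV^3\equiv v^3,\qquad \dot t=\frac\gamma N,\qquad \mathcal E=\gamma d_1,
\end{gathered}
\end{equation}
where $\dot t=\dd t/\dd\tau$ and $\mathcal E$ is the specific energy.

In the Kinnersley tetrad, $\psi=(r-ia\cos\theta)^4\delta\psi_4$ is a sum of modes $R(r)S(\theta)e^{im\varphi-i\omega t}$ \cite{Teuk}, with $m=m_0(1+\varepsilon)$, $m_0\in\mathbb Z$, and $\omega=m\Omega$. Modes with $\pm m_0$ carry equal fluxes, so we take $m_0>0$. We write $x=\cos\theta$, $c=a\omega$, $K=(r^2+a^2)\omega-am$, and
\begin{equation}
\D=\partial_r-\frac{iK}\Delta,\qquad \Dd=\partial_r+\frac{iK}\Delta,\qquad \Lc_n=\partial_\theta-\frac m{\sin\theta}+c\sin\theta+n\cot\theta .
\end{equation}
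Away from the particle the separated equations are
\begin{gather}
\Delta^2\Dd\big(\Delta^{-1}\D R\big)=(6i\omega r+\lambda)R,\label{eq:radial}\\
\partial_x\big[(1-x^2)\partial_xS\big]+\Big[\lambda-2+2mc+4cx-c^2(1-x^2)-\frac{(m-2x)^2}{1-x^2}\Big]S=0 .\label{eq:angular}
\end{gather}

\subsection{Boundary condition at the string}\label{sec:2.2}

The axis is singular, so smoothness cannot select the solutions of Eq.~\eqref{eq:angular}. We require instead that the defect remain a conical string with no multipole structure of its own. Precisely, in a gauge that follows the string, the orthonormal components of the metric perturbation must be bounded at the axis. Each transverse derivative may cost one power of the distance, and derivatives along $t$ and $r$ cost none. Exact waves on a Nambu--Goto string have this property (Appendix~\ref{A}). The connection between regularity of a conical defect and its equation of motion is a known theme \cite{Unruh}. Our requirement implies the gauge-invariant bounds
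\begin{equation}\label{eq:bound}
\delta\psi_0,\ \delta\psi_4=\Or(\sin^{-2}\theta),
\end{equation}
also after differentiation in $t$ and $r$.

At $\theta=\pi$ the two behaviors are $(\pi-\theta)^{\pm(m+2)}$, and Eq.~\eqref{eq:bound} selects the upper sign. At $\theta=0$, for noninteger $m$,
\begin{equation}\label{eq:branches}
\psi=\beta_1(r)\,\theta^{m-2}[1+\Or(\theta^2)]+\beta_2(r)\,\theta^{2-m}[1+\Or(\theta^2)] .
\end{equation}
For $m_0=1,2$ both terms are square integrable and obey the bound on $\delta\psi_4$. The bound on $\delta\psi_0$ decides between them. Every real vacuum perturbation of Kerr satisfies the Teukolsky--Starobinsky identity \cite{TP,AAB}
\begin{equation}\label{eq:TS}
\tfrac14\Delta^2(\Dd)^4\Delta^2\,\delta\psi_0=\Lc_{-1}\Lc_0\Lc_1\Lc_2\,\psi\pm12M\,\partial_t\bar\psi ,
\end{equation}
where the sign depends on conventions and plays no role. The identity is local, so it holds for any period of $\varphi$. Near the axis $\Lc_n\simeq\partial_\theta+(n-m)/\theta$, and hence
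\begin{equation}
\Lc_{-1}\Lc_0\Lc_1\Lc_2\,\theta^{2-m}\simeq16\,(2-m)(1-m)\,m\,(m+1)\,\theta^{-2-m}.
\end{equation}
The first series in Eq.~\eqref{eq:branches} cannot cancel this term, since its exponents differ from $-2-m$ by nonintegers. The other two terms in Eq.~\eqref{eq:TS} are $\Or(\theta^{-2})$. Therefore $\beta_2=0$, and
\begin{equation}\label{eq:bc}
S=(1-x)^{(m-2)/2}(1+x)^{(m+2)/2}\,g(x),\qquad g\ \text{analytic at}\ x=\pm1 .
\end{equation}

For $m_0\ge2$ this is the usual condition. For $m_0=1$ it is not: the allowed branch $\theta^{\varepsilon-1}$ diverges at the string. The branch $\theta^{1-\varepsilon}$ used in Ref.~\cite{Du} looks more regular, but it produces a singularity $\delta\psi_0\sim\theta^{-3-\varepsilon}$.

For two functions of the form \eqref{eq:bc}, the boundary term $(1-x^2)(S_1\partial_xS_2-S_2\partial_xS_1)$ is $\Or((1-x)^{m-1})$ at $x=1$. It vanishes there because $m>1$. The angular problem is thus self-adjoint, and the expansion in orthogonal modes proceeds as in Kerr.

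\subsection{Dipole mode}\label{sec:2.3}

Substituting Eq.~\eqref{eq:bc} into Eq.~\eqref{eq:angular} gives
\begin{equation}\label{eq:g}
(1-x^2)g''+[4-2(m+1)x]\,g'+\big[\lambda+2-m(m+1)+2mc+4cx-c^2(1-x^2)\big]g=0 .
\end{equation}
Let $m=1+\varepsilon$. At $x=1$ the equation reads
\begin{equation}\label{eq:indicial}
2\varepsilon\,g'(1)=(\lambda-\lambda_*)\,g(1),\qquad\lambda_*=(3+\varepsilon)(\varepsilon-2c).
\end{equation}
As $\varepsilon\to0$, either $g(1)\to0$, which gives the ordinary spheroidal harmonics, or $\lambda\to-6c$. For $\varepsilon=0$ and $\lambda=-6c$, Eq.~\eqref{eq:g} has a factor $1-x$ and reduces to
\begin{equation}
(1+x)g''+4g'-[4c+c^2(1+x)]\,g=0 .
\end{equation}
Its solution analytic at $x=-1$ is $g=e^{cx}$.

This limit belongs to a true eigenfunction at small $\varepsilon>0$. To see this, expand $g$ in powers of $1-x$. The recursion for the $n$th coefficient has the denominator $2n(n-1+\varepsilon)$, which stays away from zero for $n\ge2$. The solution analytic at $x=1$ is therefore $\varepsilon G_1+(\lambda-\lambda_*)G_2$. Here $G_1$ and $G_2$ are generated by that recursion from the data $(G,G')=(1,0)$ and $(0,\frac12)$ at $x=1$, and both are analytic in $(\lambda,\varepsilon)$. Let $W_1$ and $W_2$ be their Wronskians at $x=0$ with the solution analytic at $x=-1$. The eigenvalue condition is
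\begin{equation}
\varepsilon W_1+(\lambda-\lambda_*)W_2=0 .
\end{equation}
At $\varepsilon=0$ the zeros of $W_2$ are the ordinary eigenvalues with $l\ge2$. The value $\lambda=-6c$ is not among them, because $e^{cx}$ does not vanish at $x=1$. By the implicit function theorem there is exactly one eigenvalue near $-6c$. It has $\lambda-\lambda_*=\Or(\varepsilon)$, so its eigenfunction converges uniformly to $g=e^{cx}$. We have thus found one additional mode, with
\begin{equation}\label{eq:mode}
\lambda=-6a\omega+\Or(\varepsilon),\qquad S\to\frac{(1+\cos\theta)^2}{\sin\theta}\,e^{a\omega\cos\theta}.
\end{equation}
Its norm is dominated by the pole:
\begin{equation}\label{eq:norm}
\mathcal N=\int_{-1}^1(1-x)^{\varepsilon-1}(1+x)^{3+\varepsilon}g^2\,\dd x=\frac{8e^{2a\omega}}{\varepsilon}+\Or(1).
\end{equation}
For $a=0$ the exact eigenvalue is $(l-1)(l+2)$ with $l=1+\varepsilon$, and the mode is the radiative counterpart of the tensor dipoles of Ref.~\cite{FM}. It disappears from the spectrum at $\varepsilon=0$. Since $1/\mathcal N\propto\varepsilon$, it contributes to the flux at first order.

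The same argument applies directly in the C metric. There the angular equation is analytic in $A$, with exponents $\pm(m/P(0)-2)$ at $\theta=0$ and $\pm(m/P(\pi)+2)$ at $\theta=\pi$ \cite{Bini,Du}. With the same choice of branches, $\varepsilon$ in Eqs.~\eqref{eq:indicial} and \eqref{eq:norm} is replaced by $4\mu_N$ for $m_0=1$ and by $4\mu_S$ for $m_0=-1$. All other factors may be evaluated at $A=0$. The two modes are thus the waves on the northern and southern strings. Their sum has the weight $4\mu=2\varepsilon$, as the reflection argument requires.

\subsection{Source term}\label{sec:2.4}

The source enters the amplitudes through the combination $(A_{nn0}+A_{\bar mn0}+A_{\bar m\bar m0})R-(A_{\bar mn1}+A_{\bar m\bar m1})R'+A_{\bar m\bar m2}R''$ of the standard Kerr coefficients \cite{ST}. These are local and hold for real $m$. A circular orbit with specific angular momentum $L$ has
\begin{equation}
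\mathcal E(r^2+a^2)-aL=\gamma\Delta,\qquad L-a\mathcal E=\gamma j,\qquad j\equiv rV-a .
\end{equation}
The combination then equals $-\W/(2\sqrt{2\pi}\,r^2\dot t)$, where
\begin{equation}\label{eq:W}
\W[RS]=\gamma^2\Big[\Lc_1\Lc_2-\frac{2ia}r\Lc_2+2ij\Big(\D-\frac2r\Big)\Lc_2-j^2\Big(\D^2-\frac2r\D\Big)\Big]RS\,\Big|_{\theta=\pi/2}.
\end{equation}
For the function in Eq.~\eqref{eq:mode},
\begin{equation}\label{eq:LS}
\Lc_2S=-3(1+\cos\theta)\,e^{cx},\qquad \Lc_1\Lc_2S=6\sin\theta\,e^{cx}.
\end{equation}

\section{Waveform amplitudes}\label{sec:3}

We now solve for the radial part of the dipole mode. Because $1/\mathcal N$ is already of first order, we may set $m=1$, $\omega=\Omega$ and $\lambda=-6a\omega$ in all other factors.

\subsection{Transformation to the string equation}\label{sec:3.1}

Small transverse oscillations of a Nambu--Goto string on the Kerr axis obey (Appendix~\ref{A})
\begin{equation}\label{eq:string}
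(\Delta u')'+\Big(\frac{K^2}\Delta+2a\omega\Big)u=0,\qquad K=(r^2+a^2)\omega-a .
\end{equation}
This is the scalar radial equation with $m=1$ and separation constant $-2a\omega$. For $a=0$ it is the $s$-wave equation of Ref.~\cite{FHL}. Define
\begin{equation}
\zeta=r-ia,\qquad w=\Dd u,\qquad y=\Dd(\zeta u)=u+\zeta w .
\end{equation}
We claim that every solution of Eq.~\eqref{eq:string} gives a solution of Eq.~\eqref{eq:radial} through
\begin{equation}\label{eq:map}
R=\Delta\,(i\omega\zeta y-Mw).
\end{equation}

Equation~\eqref{eq:string} is equivalent to the first of the following relations, and the second follows from it:
\begin{equation}
\D(\Delta w)=2i\omega\bar\zeta u,\qquad \D(\Delta y)=2\big[(\bar\zeta-M)u+\Delta w\big].
\end{equation}
Using $\Delta=\zeta\bar\zeta-M(\zeta+\bar\zeta)$, we obtain
\begin{equation}\label{eq:DR}
\D R=3i\omega\Delta y,\qquad \D^2R=6i\omega\big[(\bar\zeta-M)u+\Delta w\big].
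\end{equation}
Finally, $\Delta\Dd y=\D(\Delta y)+(2iK-\Delta')y$ and $2iK-\Delta'=2(i\omega\zeta\bar\zeta-\bar\zeta+M)$. Therefore
\begin{equation}
\Delta^2\Dd(\Delta^{-1}\D R)=6i\omega\Delta\big[i\omega\zeta\bar\zeta y-M\bar\zeta w\big]=6i\omega\bar\zeta R,
\end{equation}
which is Eq.~\eqref{eq:radial} with $\lambda=-6a\omega$. The dipole mode thus obeys the equation of motion of the string, although that equation was not used to construct it.

Let $k=\omega-\Omega_H$ and $\Omega_H=a/(2Mr_+)$, where $r_+$ is the horizon radius, and let $r_*$ be the tortoise coordinate. We define two solutions of Eq.~\eqref{eq:string} by
\begin{equation}\label{eq:uinup}
u^{\rm in}\to\begin{cases}e^{-ikr_*}/\sqrt{2Mr_+},&r\to r_+,\\[2pt]
\big(Be^{-i\omega r_*}+B'e^{i\omega r_*}\big)/r,&r\to\infty,\end{cases}
\qquad u^{\rm up}\to\frac{e^{i\omega r_*}}r,\quad r\to\infty .
\end{equation}
The scalar radial equation has no solution that is both ingoing at the horizon and outgoing at infinity for real $\omega\ne0$, integer $m$ and any real separation constant \cite{SR,TdC}. Hence $B\ne0$.

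The images of these solutions under Eq.~\eqref{eq:map} are the usual Teukolsky solutions. The function $R^{\rm in}$ tends to $B^{\rm trans}\Delta^2e^{-ikr_*}$ at the horizon and has the incoming part $B^{\rm inc}r^{-1}e^{-i\omega r_*}$ at infinity, while $R^{\rm up}\to C^{\rm trans}r^3e^{i\omega r_*}$. The constants are
\begin{equation}\label{eq:conv}
C^{\rm trans}=-2\omega^2,\qquad B^{\rm inc}=\frac{3MB}{2i\omega},\qquad
B^{\rm trans}=\frac{3i\omega\,(\Delta'+2ia)}{2\sqrt{2Mr_+}\,(\Delta'-iK)(\Delta'-2iK)}\bigg|_{r_+}.
\end{equation}
The first follows directly from Eq.~\eqref{eq:map}. The second is the $r^0$ term in the incoming part of the identity $R=\frac13\zeta\D R-M\Delta w$. For the third, the string equation gives $y=u(\Delta'+2ia)/(\Delta'-2iK)$ at $r_+$, which we insert in $\D R=3i\omega\Delta y$.

\subsection{Green-function construction}\label{sec:3.2}

We expand in the orthonormal functions $Se^{im\varphi}/\sqrt{2\pi b\,\mathcal N}$ and apply the standard Green function \cite{ST}. The far-zone and horizon amplitudes of any mode then satisfy
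\begin{equation}\label{eq:Z}
|Z^\infty|^2=\frac{\pi m_s^2\,|\W[R^{\rm in}S]|^2}{8b\,\mathcal N\omega^2r^4\dot t^2|B^{\rm inc}|^2},\qquad
|Z^H|^2=\Big|\frac{B^{\rm trans}}{C^{\rm trans}}\Big|^2\frac{\pi m_s^2\,|\W[R^{\rm up}S]|^2}{8b\,\mathcal N\omega^2r^4\dot t^2|B^{\rm inc}|^2},
\end{equation}
where $r$ is now the orbital radius. For the dipole mode, Eqs.~\eqref{eq:LS}, \eqref{eq:map} and \eqref{eq:DR} reduce $\W$ to a real first-order operator acting on $u$ (Appendix~\ref{B}):
\begin{gather}
\W[RS]=6i\gamma^2r^2V\,\Ac u,\qquad \Ac u\equiv\frac\Delta r\,d_1u'+Nd_0\,u,\label{eq:Aop}\\
d_0=1-2V^2-V^4+2\chi V^3(1-V^2)+2\chi^2V^6 .\label{eq:d0}
\end{gather}

\section{Orbital evolution and dephasing}\label{sec:4}

In this section we convert the amplitudes into fluxes, expand them in $v$, and find the change in the inspiral and in the gravitational-wave phase.

\subsection{Energy fluxes}\label{sec:4.1}

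Each mode carries the flux $|Z^\infty|^2/(4\pi\omega^2)$ to the far zone and $\alpha|Z^H|^2/(4\pi\omega^2)$ into the horizon \cite{TP}, where
\begin{gather}
\alpha=\frac{64\,\omega^3K(\Delta'^2+K^2)(\Delta'^2+4K^2)}{C_m}\bigg|_{r_+},\\
C_m=[(\lambda+2)^2+4mc-4c^2](\lambda^2+36mc-36c^2)+(2\lambda+3)(96c^2-48mc)+144(M^2\omega^2-c^2).
\end{gather}
These formulas come from integrating over the whole sphere, up to the axis. Appendix~\ref{A} shows that the part of the integral next to the axis equals the Nambu--Goto flux in the core of the string, so no separate term should be added.

For $m=1$ and $\lambda=-6c$ the constant $C_m$ reduces to $144M^2\omega^2$. Since $|\Delta'+2ia|^2=4M^2$ and $K=2Mr_+k$ at the horizon, Eq.~\eqref{eq:conv} gives
\begin{equation}
\alpha\,\big|B^{\rm trans}/C^{\rm trans}\big|^2=k/\omega .
\end{equation}
This is the ratio required by the conserved current of Eq.~\eqref{eq:string}. We now combine Eqs.~\eqref{eq:norm}, \eqref{eq:conv}, \eqref{eq:Z} and \eqref{eq:Aop}, and add $m_0=\pm1$. The dipole flux is
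\begin{equation}\label{eq:main}
\boxed{\;F_s=\mu\,q^2V^2\gamma^2N^2e^{-2a\Omega}\;
\frac{|\Ac u^{\rm in}|^2+(1-\Omega_H/\Omega)\,|\Ac u^{\rm up}|^2}{4\Omega^2|B|^2}+\Or(\mu^2),\;}
\end{equation}
with $\mu=AM$ for the single string of Ref.~\cite{Du}. The first term is the far-zone flux. The second is the horizon flux, which is negative when $\Omega<\Omega_H$. No expansion in the spin or the velocity has been made. Appendix~\ref{D} rederives the far-zone term for $a=0$ from the Zerilli equation.

The post-Newtonian (PN) expansion is carried out in Appendix~\ref{C}. It gives $F_s=\mu q^2v^2f_s$, where
\begin{equation}\label{eq:fs}
f_s=1-2v^2+\Big(2\pi-\frac73\chi\Big)v^3+(\chi^2-5)v^4-\Big(4\pi+\frac{14}3\chi\Big)v^5+\Or(v^6\ln v).
\end{equation}
Of this, the horizon contributes $-\chi v^3(1-2v^2)$. The first two terms have an elementary check. Through 1PN order the primary circles the center of mass at the harmonic radius $q(r-M)$. A string driven at that radius carries the power $\mu[q(r-M)\Omega]^2=\mu q^2v^2(1-2v^2)$, in agreement with Eq.~\eqref{eq:fs}.

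The modes with $l\ge2$ are present already in Kerr, and they change only through $\varepsilon$. Their leading correction comes from $l=m=2(1+\varepsilon)$ and is also derived in Appendix~\ref{C}. Writing the Kerr flux as $F_K=\frac{32}5q^2v^{10}f_K$, the total first-order change is
\begin{equation}\label{eq:rho}
\rho\equiv\frac{F-F_K}{F_K}=\frac{5\mu}{32\,v^8}\,\frac{f_s}{f_K}+2\mu\Big[4\ln2v+4\gamma_E-\frac{119}{30}+\Or(v^2\ln v)\Big],
\end{equation}
where $\gamma_E$ is Euler's constant. The bracket is the only kind of term that a sum over $l\ge2$ can contain. It is negative, in line with the slower inspiral of Ref.~\cite{Du}. The dipole term has the opposite sign and is four PN orders earlier.

\subsection{Orbital evolution}\label{sec:4.2}

The orbital energy has no first-order correction, so the adiabatic evolution is governed by
\begin{equation}\label{eq:balance}
m_s\frac{\dd\mathcal E}{\dd r}\frac{\dd r}{\dd t}=-F_K\,(1+\rho),\qquad
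\frac{\dd\mathcal E}{\dd r}=\frac{M\gamma^3}{2r^2}\big(1-6V^2+8\chi V^3-3\chi^2V^4\big).
\end{equation}
At leading order, with $\mu=AM$, this becomes
\begin{equation}
\frac{\dd r}{\dd t}=-\frac{64}5\frac{qM^3}{r^3}-2qA\,r .
\end{equation}
The string thus shrinks the orbit at a constant fractional rate $2qA$.

Let $r_K(t)$ be the Kerr inspiral from the same initial radius. To first order, the solution of Eq.~\eqref{eq:balance} is
\begin{equation}\label{eq:shift}
r(t)=r_K\Big(t+\int_0^t\rho\,\dd t'\Big).
\end{equation}

\subsection{Dephasing}\label{sec:4.3}

The dominant wave frequency is $2(1+\varepsilon)\Omega$. Let $\omega_K=2\Omega$ and $\Phi_K$ be the frequency and phase along the Kerr inspiral. Inserting Eq.~\eqref{eq:shift} and integrating by parts, we find that the dephasing after a time $T$ is
\begin{equation}\label{eq:dephase}
\delta\Phi(T)=2\mu\,\Phi_K(T)+\int_0^T\rho(t)\,\big[\omega_K(T)-\omega_K(t)\big]\,\dd t .
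\end{equation}
As long as $\rho>0$, both terms increase with $T$. The valley in the dephasing found in Ref.~\cite{Du} arises from their cancellation when $\rho<0$, and it is absent once the dipole term dominates.

In the frequency domain, the stationary phase $\Psi$ obeys $\dd^2\Psi/\dd\omega^2=\dd t/\dd\omega$ and has the Newtonian value $3/(128qv^5)$. Write $\dd\mathcal E/\dd v=-vf_E$. The Kerr functions, including horizon absorption, are \cite{TSTS,TMT}
\begin{align}
f_E&=1-\tfrac32v^2+\tfrac{20}3\chi v^3-\big(\tfrac{81}8+3\chi^2\big)v^4+28\chi v^5+\dots,\\
f_K&=1-\tfrac{1247}{336}v^2+\big(4\pi-\tfrac{11}4\chi\big)v^3+\big(\tfrac{33}{16}\chi^2-\tfrac{44711}{9072}\big)v^4-\big(\tfrac{8191}{672}\pi+\tfrac{63}{16}\chi+\tfrac34\chi^3\big)v^5+\dots .
\end{align}
The dipole changes $\dd t/\dd v$ by $-(25\mu M/1024q)\,v^{-17}f_Ef_s/f_K^2$. Integrating twice gives
\begin{equation}\label{eq:SPA}
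\delta\Psi=-\frac{75\,\mu}{512\,q}\sum_{n=0}^5\frac{c_n\,v^{\,n-13}}{(16-n)(13-n)}+\Or(\mu q^{-1}v^{-7}\ln v),
\end{equation}
where the $c_n$ are the Taylor coefficients of $f_Ef_s/f_K^2$:
\begin{equation}
\begin{gathered}
c_0=1,\qquad c_1=0,\qquad c_2=\tfrac{659}{168},\qquad c_3=-6\pi+\tfrac{59}6\chi,\\
c_4=\tfrac{13284235}{1016064}-\tfrac{49}8\chi^2,\qquad c_5=-\tfrac{3231}{112}\pi+\tfrac{192581}{2016}\chi+\tfrac32\chi^3 .
\end{gathered}
\end{equation}

We now estimate the size of the effect for the parameters of Ref.~\cite{Du}. These are $M=10^6M_\odot$, $q=10^{-5}$, $\chi=0.7$, $AM=3\times10^{-7}$, and $T=1\,{\rm yr}=6.41\times10^6M$.

For a wide orbit, the frequency changes little during the observation. The dipole part of Eq.~\eqref{eq:dephase} is then $\frac12\rho\,T^2\,\dd\omega_K/\dd t$, that is,
\begin{equation}\label{eq:slow}
\delta\Phi\simeq\tfrac32\,qA\,\omega_KT^2\,[1+\Or(v^2)] .
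\end{equation}
At $r=20M$, where the PN corrections are a few percent, this is already about $4$ rad.

The final year considered in Ref.~\cite{Du} runs from $r=7.36M$ to $r=3.66M$. Table~\ref{tab:1} lists the quantities needed for Eq.~\eqref{eq:dephase} at five equally spaced radii. We approximate $f_K$ by a constant and use Simpson's rule. The duration is then $4.51\times10^6M/f_K$. Setting it equal to one year gives $f_K=0.70$, the effective value for the $l=2$ trajectory of that work. The dipole term becomes
\begin{equation}
\delta\Phi\simeq\frac{5AM}{32}\times1.18\times10^9\,\frac{\langle f_s\rangle}{f_K^2}\simeq1.1\times10^2\,\langle f_s\rangle\ {\rm rad},
\end{equation}
where $\langle f_s\rangle$ is the average weighted by the integrand. About $90\%$ of the weight lies on the two outermost nodes, where the PN series is most reliable. Truncating Eq.~\eqref{eq:fs} at orders $v^0$, $v^2$, $v^3$, $v^4$ and $v^5$ gives $\langle f_s\rangle=1$, $0.71$, $0.97$, $0.87$ and $0.74$. All truncations therefore give between about $80$ and $110$ rad, and the highest gives
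\begin{equation}\label{eq:80}
\delta\Phi\approx80\ {\rm rad}\times\frac{AM}{3\times10^{-7}} .
\end{equation}
One radian is reached at $AM\approx4\times10^{-9}$.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{10pt}
\begin{tabular}{lccccc}
\hline\hline
$r/M$ & 7.360 & 6.435 & 5.510 & 4.585 & 3.660\\
\hline
$M\Omega$ & 0.0484 & 0.0587 & 0.0733 & 0.0951 & 0.1298\\
$10^{-6}f_K\,|\dd t/\dd r|$ & 2.84 & 1.84 & 1.09 & 0.533 & 0.114\\
$v^{-8}$ & 3220 & 1920 & 1060 & 531 & 231\\
$f_s$ through $v^5$ & 0.78 & 0.73 & 0.65 & 0.52 & 0.27\\
\hline\hline
\end{tabular}
\caption{\label{tab:1}Values of Eqs.~\eqref{eq:orbit}, \eqref{eq:fs} and \eqref{eq:balance} along the Kerr inspiral with $\chi=0.7$ and $q=10^{-5}$. The last value of $f_s$ is unreliable, but it has zero weight in Eq.~\eqref{eq:dephase}.}
\end{table}

On the same trajectory, the first term of Eq.~\eqref{eq:dephase} contributes about $+0.5$ rad, and the bracket in Eq.~\eqref{eq:rho} contributes about $-1.3$ rad. Although the latter is only a Newtonian estimate, these two conical terms account for the size and the sign change of the dephasing in Ref.~\cite{Du}.

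\section{Conclusions and discussion}\label{sec:5}

We have found the leading effect of acceleration on an EMRI in the spinning C metric. At first order, the orbital energy and the total flux depend on the acceleration only through the tension that produces it. The string admits a single consistent boundary condition for the Teukolsky equation, and this condition adds a dipole mode with $\lambda=-6a\omega$ and an elementary eigenfunction. The flux of that mode is given by Eq.~\eqref{eq:main} in terms of two solutions of a scalar ordinary differential equation.

The dipole flux enters at $-4$PN order and speeds up the inspiral. For the benchmark of Ref.~\cite{Du} it raises the one-year dephasing from about $1$ rad to an estimated $80$ rad. Because the flux depends only on $\mu_N+\mu_S$, the same formulas apply to a black hole that is threaded by a straight string and does not accelerate at all. The phase therefore measures the tension.

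The results have a definite scope. The string must be an ordinary Nambu--Goto string that extends through the wave zone and sends no waves back. The orbit is circular and adiabatic, with $Ar^2/M\ll1$. Equation~\eqref{eq:main} is exact in the strong field at first order in the tension, but Eq.~\eqref{eq:80} is a PN estimate, and a precise value requires a numerical solution of Eq.~\eqref{eq:string}. A dephasing of one radian is also not a detection criterion. A varying $G$ or an acceleration along the line of sight enters at the same PN order \cite{YPS,Bonvin}, and model-dependent limits on string networks lie below the tensions considered here \cite{Xing}. The angular mode and the radial transformation do not depend on the orbit, so they can also be used for eccentric and inclined inspirals.

\appendix

\section{Waves on the string}\label{A}

\emph{Equation of motion.} Describe a test string of tension $\mu_0$ near the Kerr axis by $u(t,r)=\theta e^{-i\varphi}$, and let $\varrho^2=r^2+a^2$. To second order in $u$, the induced metric has
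\begin{equation}
h_{tt}=-\frac\Delta\Sigma-\frac{2a\Delta}{\varrho^2}\,{\rm Im}(\bar u\,\partial_tu)+\frac{|\varrho^2\partial_tu+iau|^2}{\varrho^2},\qquad
h_{rr}=\frac\Sigma\Delta+\varrho^2|\partial_ru|^2,
\end{equation}
and $h_{tr}=\Or(|u|^2)$. The quadratic part of the Lagrangian $-\mu_0\sqrt{-h}$ is therefore
\begin{equation}
\frac{\mu_0}2\Big[\frac{|\varrho^2\partial_tu+iau|^2}\Delta-2a\,{\rm Im}(\bar u\,\partial_tu)-\Delta|\partial_ru|^2\Big].
\end{equation}
For $u\propto e^{-i\omega t}$ its Euler--Lagrange equation is Eq.~\eqref{eq:string}.

\emph{Flux in the core.} Far from the hole, an outgoing wave with complex displacement $\xi(U)$, $U=t-z$, is described near the string by the exact solution \cite{Garfinkle}
\begin{equation}
\dd s^2=-\dd t^2+\dd z^2-(\bar\xi''X+\xi''\bar X)\,\dd U^2+|X/\delta|^{-8\mu_0}|\dd X|^2 .
\end{equation}
Here the complex coordinate $X$ follows the core, whose radius is $\delta$. The perturbation is bounded at the string, as assumed in Sec.~\ref{sec:2.2}.

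Let $b=1-4\mu_0$ and $\varepsilon=4\mu_0/b$. In the locally flat coordinate $Y=(\delta/b)(X/\delta)^b$ we have $X_{,Y}\propto Y^\varepsilon$, with $|X_{,Y}|=1$ at $|X|=\delta$. The radiative curvature is
\begin{equation}
\ddot h_+-i\ddot h_\times=-2\bar\xi''X_{,YY}=-2\varepsilon\,\bar\xi''X_{,Y}/Y\propto Y^{\varepsilon-1},
\end{equation}
which is the branch selected in Eq.~\eqref{eq:bc}. If the gravitational flux integral is continued through the region $|X|<\delta$, that region contributes
\begin{equation}
\frac1{16\pi}\int(\dot h_+^2+\dot h_\times^2)\,2\pi b\,|Y|\,\dd|Y|=\frac{b\,\varepsilon^2}2\,|\xi'|^2\int|X_{,Y}|^2\,\frac{\dd|Y|}{|Y|}=\frac{b\,\varepsilon}4\,|\xi'|^2=\mu_0|\xi'|^2 .
\end{equation}
This is exactly the Nambu--Goto flux. Integrating up to the axis thus counts the energy in the core once.

\section{Source-term coefficients}\label{B}

With Eq.~\eqref{eq:LS}, Eq.~\eqref{eq:W} becomes
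\begin{equation}
\frac\W{\gamma^2}=\frac{6\bar\zeta}rR-6ij\Big(\D-\frac2r\Big)R-j^2\Big(\D^2-\frac2r\D\Big)R .
\end{equation}
Inserting Eqs.~\eqref{eq:map} and \eqref{eq:DR} gives $\W=6\gamma^2(c_uu+c_ww)$, where
\begin{align}
c_u&=\frac{i\omega}r\Big[\Delta(r^2+a^2)-ij\Delta(r+2ia)-j^2(Mr+iar-a^2)\Big],\\
c_w&=\frac\Delta r\Big\{\omega\big[i\zeta^2\bar\zeta+j\zeta(r+2ia)+aj^2\big]-M(\bar\zeta+2ij)\Big\}.
\end{align}
Put $p=rV$. On a circular geodesic,
\begin{equation}
j=p-a,\qquad M=\frac{p^2}r,\qquad \omega=\frac p{r^2+ap},\qquad K=\frac{\omega r^2j}p .
\end{equation}
The square bracket in $c_w$ factorizes as $(r^2+ap)(p+ir)$, and therefore
\begin{equation}
c_w=\frac{i\Delta p}{r^2}\,(r^2-2p^2+ap)=i\Delta p\,d_1 .
\end{equation}
The real part of $c_u$ is $\omega j(\Delta+aj)=\omega jr^2d_1$. Its imaginary part is
\begin{equation}
\frac\omega r\big[\Delta(r^2-a^2+2ap)-(p-a)^3(p+a)\big]=\frac\omega r\big[r^4-2p^2r^2-p^4+2ap(r^2-p^2)+2a^2p^2\big]=\omega r^3d_0 .
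\end{equation}
Now write $w=u'+iKu/\Delta$. The term $iKc_w/\Delta=-\omega jr^2d_1$ cancels the real part of $c_u$. What remains is
\begin{equation}
\W=6i\gamma^2\big(\Delta p\,d_1u'+\omega r^3d_0\,u\big),
\end{equation}
which is Eq.~\eqref{eq:Aop} because $\omega r=NV$.

\section{Post-Newtonian expansion}\label{C}

\emph{Dipole mode.} We set $M=1$, so that $r=V^{-2}$ and $\omega=NV^3$. Equation~\eqref{eq:string} is equivalent to
\begin{equation}
(\sqrt\Delta\,u)''+\Big[\omega^2+\frac{4\omega^2r}\Delta+\frac{(2\omega r-a)^2+1-a^2}{\Delta^2}\Big]\sqrt\Delta\,u=0 .
\end{equation}
In the wave zone $r\sim1/\omega$, the bracket equals $\omega^2+4\omega^2/(r-1)$ up to relative corrections of order $\omega^2$. We can therefore choose real solutions $u_1$ and $u_2$ that match the Coulomb functions $F_0/(\omega\sqrt\Delta)$ and $G_0/\sqrt\Delta$, with Coulomb parameter $-2\omega$ and argument $\omega(r-1)$, up to relative errors $\Or(\omega^2\ln\omega)$. At infinity they tend to $\sin(\omega r_*+\delta_0)/(\omega r)$ and $\cos(\omega r_*+\delta_0)/r$, so that $\Delta(u_1'u_2-u_1u_2')=1$.

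Iterating Eq.~\eqref{eq:string} in the near zone and matching to the Coulomb functions gives, at the orbit,
\begin{align}
u_1&=C_0\Big[1-\frac{\omega^2r^2}6-\frac{5\omega^2r}3+\frac{\omega^4r^4}{120}-\frac{a^2}{2r^2}-\frac{4a\omega\ln r}r+\Or(v^6\ln v)\Big],\\
u_2&=C_0^{-1}\Big[\frac1r+\frac1{r^2}-\frac{\omega^2r}2+\Or(v^6\ln v)\Big],\qquad C_0^2=\frac{4\pi\omega}{1-e^{-4\pi\omega}} .
\end{align}
A multiple $\Or(\omega\ln\omega)$ of $u_2$ in $u_1$ has been absorbed into the phase $\delta_0$. The operator $\Ac$ has the coefficients
\begin{equation}
\Delta d_1/r^2=1-4V^2+\chi V^3+\Or(V^4),\qquad Nd_0=1-2V^2+\chi V^3-V^4+\Or(V^6),
\end{equation}
multiplying $ru'$ and $u$. The logarithms cancel, and we find
\begin{equation}
\Ac u_1=C_0\Big[1-\frac52V^2+\chi V^3+\Big(\frac{\chi^2}2-\frac{21}8\Big)V^4-\frac72\chi V^5\Big]+\Or(v^6\ln v),\qquad \Ac u_2=\Or(v^6\ln v).
\end{equation}

Write $u^{\rm in}=n(u_1+\eta u_2)$ and $u^{\rm up}=e^{-i\delta_0}(u_2+i\omega u_1)$. At $\omega=0$ the ingoing solution is proportional to $\exp(ia\int\dd r/\Delta)\propto1-ia/r+\dots$, so $\eta=-ia+\Or(\omega\ln\omega)$. Constancy of $\Delta\,{\rm Im}(\bar uu')$ gives $k=|n|^2\,{\rm Im}\,\eta$, and the behavior at infinity gives $|2\omega B|=|n|\,|1-i\omega\eta|$. Up to $\Or(v^6\ln v)$, the two terms of the fraction in Eq.~\eqref{eq:main} are thus
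\begin{equation}
\frac{|\Ac u^{\rm in}|^2}{|2\omega B|^2}=(1+2a\omega)(\Ac u_1)^2,\qquad
\frac k\omega\frac{|\Ac u^{\rm up}|^2}{|2\omega B|^2}=-a\omega\,(\Ac u_1)^2 .
\end{equation}
Their ratio is $\omega\,{\rm Im}\,\eta\simeq2Mr_+\omega k$ at leading order, which for slow rotation agrees with the horizon friction of Ref.~\cite{Xing}. The remaining factors are
\begin{equation}
\gamma^2(\Ac u_1/C_0)^2=1-2V^2+(\chi^2-5)V^4-8\chi V^5,\qquad C_0^2N^2e^{-2a\omega}(1+a\omega)=1+(2\pi-3\chi)V^3,
\end{equation}
to the same accuracy. Multiplying them by $V^2$ and using $V=v[1+\chi v^3/3+\Or(v^6)]$ gives Eq.~\eqref{eq:fs}.

\emph{Quadrupole mode.} At leading order the homogeneous solutions are those of flat space. For real $l=m$ near $2$,
\begin{equation}
S=\sin^{l-2}\!\theta\,(1+x)^2,\qquad \Lc_1\Lc_2S=(l+1)(l+2)\sin^l\theta,\qquad \mathcal N=\frac{2^{2l+1}\Gamma(l-1)\Gamma(l+3)}{\Gamma(2l+2)} .
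\end{equation}
The radial solution is $R^{\rm in}=r^2(\Dd)^2[\omega r^2j_l(\omega r)]$, with $j_l$ the spherical Bessel function. It has
\begin{equation}
R^{\rm in}\simeq\frac{2^l\,\Gamma(l+3)}{\Gamma(2l+2)}\,\omega^{l+1}r^{l+2}\quad(\omega r\ll1),\qquad |B^{\rm inc}|=\frac{(l-1)l(l+1)(l+2)}{8\omega^2}.
\end{equation}
Only the first term of Eq.~\eqref{eq:W} contributes at this order. With $\omega=l\Omega$, Eq.~\eqref{eq:Z} gives for the pair $\pm m$
\begin{equation}
F_{ll}=\frac{2(l+1)(l+2)\,l^{2l+1}}{b\,(l-1)\,\Gamma(2l+2)}\,q^2v^{2l+6}.
\end{equation}
At $l=2$ and $b=1$ this is the quadrupole formula. Its logarithmic derivative with respect to $l$ is $2\ln2v+2\gamma_E-149/60$ there. Setting $l=2+2\varepsilon$ and $1/b=1+\varepsilon$ yields the bracket in Eq.~\eqref{eq:rho}. The other modes with $l\ge2$ are smaller by at least $v^2$.

\section{Comparison with the Zerilli equation}\label{D}

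For $a=0$ the flux can be found without the Teukolsky source. We use the even-parity formalism of Martel and Poisson \cite{MP} with the scalar harmonic $Y\propto\sin^l\theta\,e^{il\varphi}$ and $l=1+\varepsilon$. Let $f=1-2M/r$. As $\varepsilon\to0$ the Zerilli potential tends to $2Mf/r^3$, so the homogeneous solutions are $ru$, with $u$ solving Eq.~\eqref{eq:string}. For a circular orbit the source of Ref.~\cite{MP} tends to
\begin{equation}
S_{\rm even}=-\frac{Q^\sharp}r+\frac r{6M}\Big[-2r^2f\,\partial_rQ+2rfQ^\flat+(14M-6r)Q\Big].
\end{equation}
In terms of $\sigma=8\pi m_s\gamma\bar Y\delta(r-r_0)$, where $r_0$ is the orbital radius, the projections of the stress tensor are
\begin{equation}
Q=-f\sigma/r^2,\qquad Q^\flat=\Omega^2\sigma,\qquad Q^\sharp=-\tfrac13r^2\Omega^2\sigma .
\end{equation}
The last is finite because $Y_{\varphi\varphi}=-\varepsilon Y/2$ on the equator, while $(l-1)l(l+1)(l+2)=6\varepsilon$ to first order. Integration by parts gives, at $r=r_0$,
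\begin{equation}
\int S_{\rm even}\,ru\,\dd r=-\frac{8\pi m_s\gamma\bar Yr}{3M}\Big[f^2(ru)'+(2V^2f-V^4)\,u\Big].
\end{equation}
The bracket is $\Ac u$ at $a=0$. The outgoing amplitude of the master function is this integral, taken with $u^{\rm in}$, divided by $2i\Omega B$. Each mode carries the flux $6\varepsilon\Omega^2/(64\pi)$ times the squared amplitude. Using $|Y|^2=3/(8\pi)$ and adding $m_0=\pm1$, we obtain
\begin{equation}
\frac\varepsilon2\,q^2V^2\gamma^2\,\frac{|\Ac u^{\rm in}|^2}{4\Omega^2|B|^2}.
\end{equation}
Since $\varepsilon=2\mu$, this is the far-zone term of Eq.~\eqref{eq:main} at every orbital radius.

\end{document}
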